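\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of global Lipschitz regularity]{A short proof of global Lipschitz regularity for anisotropic elliptic problems with natural gradient growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35J60}
\keywords{Anisotropic $p$-Laplacian, natural gradient growth, Dirichlet problems, Neumann problems, Lorentz spaces, convex domains}

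\begin{document}

\begin{abstract}
A short proof is given of the theorem of Antonini and Cianchi on the global Lipschitz continuity of solutions to anisotropic $p$-Laplace problems with natural growth in the gradient and borderline integrability of the data and of the boundary curvature. It consists of one Caccioppoli inequality, one dyadic summation and one passage to the limit. Dirichlet and Neumann conditions, and convex and non-convex domains, are treated together. No regularity theory is used beyond difference quotients for uniformly elliptic equations. The exponential factor in the gradient bound is improved for Dirichlet problems and removed for Neumann problems.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq}
-\dv\big(\tfrac1p\nabla_\xi H^p(\nabla u)\big)=g(x,u,\nabla u)\qquad\text{in $\Omega$,}
\end{equation}
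with the following data.
\\ (i) $\Omega\subset\rn$, $n\ge2$, is a bounded Lipschitz domain, with outer unit normal $\nu$.
\\ (ii) $p>1$, and $H$ is a norm on $\rn$ such that $H^2\in C^2(\rn\setminus\{0\})$ and, for some $\lambda,\Lambda>0$,
\begin{equation}\label{ell}
\lambda\,\mathrm{Id}\le\tfrac12\nabla^2_\xi H^2(\xi)\le\Lambda\,\mathrm{Id}\qquad\text{for $\xi\ne0$.}
\end{equation}
(iii) $g$ is a Carath\'eodory function, and there are $\kappa\in\R$ and $f:\Omega\to[0,\infty)$ such that
\begin{equation}\label{g}
|g(x,t,\xi)-\kappa H(\xi)^p|\le f(x)\qquad\text{for a.e. $x\in\Omega$ and all $t,\xi$.}
\end{equation}
We couple \eqref{eq} with the Dirichlet condition $u=0$ or the Neumann condition $\nabla_\xi H^p(\nabla u)\cdot\nu=0$ on $\partial\Omega$. A weak solution belongs to $W^{1,p}_0(\Omega)$ or $W^{1,p}(\Omega)$, respectively, and satisfies
\begin{equation}\label{weak}
\int_\Omega\tfrac1p\nabla_\xi H^p(\nabla u)\cdot\nabla\varphi\,dx=\int_\Omega g(x,u,\nabla u)\,\varphi\,dx
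\end{equation}
for every bounded $\varphi$ in the same space.

For regular domains and data, gradient bounds up to the boundary go back to \cite{LU,L88}. Borderline hypotheses were found by Cianchi and Maz'ya \cite{CM11,CM14} for the Euclidean norm and $\kappa=0$, by integration over the level sets of $|\nabla u|$; see also \cite{M}. Antonini and Cianchi \cite{AC} extended their result to \eqref{eq}. Our purpose is to prove the theorems of \cite{AC} by a shorter and more elementary argument.

The hypotheses are those of \cite{AC}. The function $f$ is taken in
\[
X_n(\Omega)=L^{n,1}(\Omega)\quad\text{if $n\ge3$},\qquad X_2(\Omega)=(L^2)^{(1,\frac12)}(\Omega).
\]
The domain is either convex, or locally bounded by graphs with second derivatives in $L^{(n-1,1)}$. Definitions are recalled in Section \ref{S2}.

\begin{theorem}[Domains with integrable curvatures]\label{T1}
Assume {\rm(i)--(iii)}, $\partial\Omega\in W^2L^{(n-1,1)}$ and $f\in X_n(\Omega)$. Then every bounded weak solution $u$ to the Dirichlet or Neumann problem for \eqref{eq} is Lipschitz continuous in $\Omega$, and
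\begin{equation}\label{main}
\|\nabla u\|_{L^\infty(\Omega)}\le c\,e^{\vartheta|\kappa|\,\|u\|_{L^\infty(\Omega)}}\,\|f\|_{X_n(\Omega)}^{\frac1{p-1}},\qquad
\vartheta=\begin{cases}\frac1{p-1}&\text{(Dirichlet)}\\ 0&\text{(Neumann),}\end{cases}
\end{equation}
with $c=c(n,p,\lambda,\Lambda,\Omega)$. If $\kappa=0$, then $u$ need not be assumed bounded, and the exponential is absent.
\end{theorem}

\begin{theorem}[Convex domains]\label{T2}
In Theorem \ref{T1}, the assumption on $\partial\Omega$ may be replaced by the convexity of $\Omega$. The constant $c$ then depends on $\Omega$ only through its measure $|\Omega|$ and its diameter $d_\Omega$.
\end{theorem}

\begin{remark}
Theorems 1.1 and 1.4 of \cite{AC} state \eqref{main} with the larger exponent $\vartheta=p/(p-1)^2$, and are thus contained in the above. That value comes from a substitution in \cite[Section 8]{AC}, where the new right-hand side is written with the factor $e^{\kappa u/(p-1)}$. The factor should be $e^{\kappa u}$, see \eqref{eqv}. The substitution alone then gives $\vartheta=2/(p-1)$, which implies the bound stated in \cite{AC} only for $p\le2$. We therefore lower the exponent by a further argument in Section \ref{S62}. Nothing else depends on that subsection.
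\end{remark}

\begin{remark}
The Dirichlet exponent in \eqref{main} is sharp for the Laplacian. In the unit ball of $\R^3$, the function $u=\log\frac{\sin(k|x|)}{|x|\sin k}$, $0<k<\pi$, vanishes on the boundary and solves $-\Delta u=|\nabla u|^2+k^2$. On the boundary $|\nabla u|=1-k\cot k$, which is asymptotic to $e^{\|u\|_\infty}=k/\sin k$ as $k\to\pi$.
\end{remark}

The proof departs from that of \cite{AC} in three ways.

\medskip\noindent
$\bullet$ Let $V$ be the field under the divergence in \eqref{eq}, and let $z=H(\nabla u)^{p-1}$. We pair $V$ with its truncation $(1-t/z)_+V$ in a Reilly identity on the whole domain. Both boundary conditions are linear constraints on $V$, so the identity holds for $W^{1,2}$ fields by density. No level surfaces, and no smooth approximation of solutions, are needed.

\medskip\noindent
$\bullet$ The resulting Caccioppoli inequality is summed over the levels at which the measure of $\{z>t\}$ halves. This replaces the coarea formula and the pseudo-rearrangements. It also proves that $z$ is bounded, whereas \cite{AC} takes this from the global $C^{1,\alpha}$ theory.

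\medskip\noindent
$\bullet$ The operator and the domain are regularized together, and the right-hand side is not regularized. One limit takes the place of five.

\medskip
Several ingredients are known. Lemma \ref{reilly} is a form of the identities in \cite[Section 3.1]{G} and, for anisotropic norms, in \cite{ACCFM,AC}. The matrix inequality in Lemma \ref{cacc} is standard in the study of the field $V$, see \cite{GM,ACCFM}. De Giorgi truncations were applied to $L^{n,1}$ data in \cite{BM}, and in \cite{DP} up to the boundary of convex domains, for isotropic Dirichlet problems with $n\ge3$. The domains of Lemma \ref{domains} are those constructed in \cite{A}. The substitution in Section \ref{S6} is due to Kazdan and Kramer \cite{KK} and is also used in \cite{AC}. Section \ref{S62} borrows an idea from the integral Bernstein method of \cite{Li,CGL}. No result of these papers is assumed. Besides basic facts on Sobolev spaces, rearrangements and convex sets, we quote only an embedding of Stein, stated in Section \ref{S23}.

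\section{Background}\label{S2}

Domains are connected; otherwise one argues on each of the finitely many components. We set $n'=n/(n-1)$ and $p'=p/(p-1)$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n,\lambda,\Lambda$, on $p$ or the numbers $i_b,s_b$ in \eqref{b}, and on $\Omega$. For convex $\Omega$ they depend on $\Omega$ only through $|\Omega|$ and $d_\Omega$. They never depend on the approximation index $m$.

\subsection{The operator and its regularization}
By homogeneity and \eqref{ell}, $H(\xi)/|\xi|$ and $|\nabla_\xi H(\xi)|$ lie in $[\sqrt\lambda,\sqrt\Lambda]$, and
\[
\nabla_\xi H(\xi)\cdot\xi=H(\xi),\qquad \nabla^2_\xi H(\xi)\,\xi=0,\qquad
\tfrac12\nabla_\xi^2H^2=\nabla_\xi H\otimes\nabla_\xi H+H\nabla^2_\xi H .
\]
The last two summands are positive semidefinite.

Let $b\in C^1(0,\infty)$ be positive, with $b(0)=0$, and assume that
\begin{equation}\label{b}
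0<i_b\le\frac{t\,b'(t)}{b(t)}\le s_b<\infty\qquad\text{for $t>0$.}
\end{equation}
Put $B(t)=\int_0^tb$ and $\A=\nabla_\xi(B\circ H)=b(H)\nabla_\xi H$. The operator in \eqref{eq} corresponds to $b(t)=t^{p-1}$.

For $m\in\mathbb N$, let $b_m$ be the continuous function which equals $b$ on $[1/m,m]$ and is a multiple of $t$ on each of $[0,1/m]$ and $[m,\infty)$. Define $B_m$ and $\A_m$ accordingly. Then $b_m\to b$ locally uniformly in $[0,\infty)$. With $b_m'$ denoting the right derivative, $b_m$ satisfies \eqref{b} with the bounds $\min\{1,i_b\}$ and $\max\{1,s_b\}$. Hence the symmetric matrix
\begin{equation}\label{matrix}
\mathbb A=\nabla_\xi H\otimes\nabla_\xi H+\frac{b_m(H)}{H\,b_m'(H)}\,H\nabla_\xi^2H
\qquad\text{satisfies}\qquad c\,\mathrm{Id}\le\mathbb A\le C\,\mathrm{Id}.
\end{equation}
We have $\nabla_\xi\A_m=b_m'(H)\mathbb A$ a.e., and $b_m'$ lies between two positive numbers depending on $m$. So each $\A_m$ is Lipschitz continuous and strongly monotone on $\rn$.

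\subsection{Function spaces}
We write $F^*$ for the decreasing rearrangement of $|F|$, and $F^{**}(r)=\frac1r\int_0^rF^*$. Thus $rF^{**}(r)$ is the supremum of the integrals of $|F|$ over sets of measure at most $r$; see \cite{BS}. Functions on $\Omega$ are extended by zero when they serve as right-hand sides. Set
\begin{equation}\label{norm}
[F]=\int_0^{|\Omega|}(F^2)^{**}(r)^{1/2}\,r^{-1/n'}\,dr .
\end{equation}
If $n=2$, this is by definition $\|F\|_{X_2(\Omega)}$. If $n\ge3$, then $[F]$ is equivalent to $\|F\|_{L^{n,1}}=\int_0^\infty F^*(r)r^{-1/n'}dr$. One inequality is clear. The other follows from Fubini's theorem and the bound $(\int_0^r(F^*)^2)^{1/2}\le\int_0^rF^*(s)s^{-1/2}ds$, valid because $F^*$ is non-increasing. In all dimensions, $\|F\|_{L^n}\le C[F]$.

\subsection{Domains}\label{S23}
The notation $\partial\Omega\in W^2L^{(n-1,1)}$ means that $\Omega$ is locally, in orthogonal coordinates, the epigraph of a twice weakly differentiable Lipschitz function $\varphi$ of $n-1$ variables with
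\begin{equation}\label{curv}
\int_0^1|\nabla^2\varphi|^{**}(\sigma)\,\sigma^{\frac1{n-1}}\,\frac{d\sigma}\sigma<\infty .
\end{equation}
Such a function is of class $C^1$. Indeed, a function on an open subset of $\R^d$ whose weak gradient is in $L^{d,1}$ is continuous. This is due to Stein \cite{St} for $d\ge2$, and is elementary for $d=1$.

If $D$ is a smooth bounded domain, we extend $\nu$ near $\partial D$ as the gradient of the signed distance. We denote by $K$ the least nonnegative function on $\partial D$ such that $\nabla\nu\ge-K\,\mathrm{Id}$. It is bounded, and vanishes if $D$ is convex. Its rearrangement is taken with respect to $\Hn$.

\begin{lemma}\label{domains}
Let $\Omega$ be as in Theorem \ref{T1} or \ref{T2}. There are smooth bounded domains $\Omega_m\supset\Omega$, with $|\Omega_m\setminus\Omega|\to0$, $|\Omega_m|\le2|\Omega|$ and $\Hn(\partial\Omega_m)\le C$, a constant $r_*\in(0,|\Omega|)$, and a function $\omega$ with $\omega(0^+)=0$, such that every $D=\Omega_m$ satisfies
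\begin{gather}
\|\zeta\|_{L^{n'}(D)}+\|\zeta\|_{L^1(\partial D)}\le C\|\nabla\zeta\|_{L^1(D)}\quad\text{if $\zeta\in W^{1,1}(D)$ and $|\{\zeta\ne0\}|\le r_*$,}\label{sob}\\
\int_0^rK^{**}(s^{1/n'})\,s^{-1/n'}\,ds\le\omega(r)\quad\text{if $0<r\le r_*$.}\label{omega}
\end{gather}
If $\Omega$ is convex, then $\omega=0$ and $r_*=r_*(n,|\Omega|,d_\Omega)$.
\end{lemma}

\begin{proof}
For \eqref{sob} and the perimeter bound, it suffices that the sets $\Omega_m$ be uniformly bounded and that one smooth field $Z$ satisfy $Z\cdot\nu\ge1$ on every $\partial\Omega_m$. Indeed, the divergence theorem for $|\zeta|Z$ then gives $\|\zeta\|_{L^1(\partial D)}\le C\|\zeta\|_{W^{1,1}(D)}$. The Sobolev inequality in $BV(\rn)$, applied to the zero extension of $\zeta$, gives the same bound for $\|\zeta\|_{L^{n'}(D)}$. Finally, $\|\zeta\|_{L^1}\le r_*^{1/n}\|\zeta\|_{L^{n'}}$ is absorbed if $r_*$ is small.

A convex $\Omega$ contains a ball of radius $R=c(n)|\Omega|d_\Omega^{1-n}$, say centered at $0$. Take smooth convex sets $\Omega_m\supset\Omega$ converging to $\Omega$ in the Hausdorff distance, and $Z=x/R$.

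In the other case, cover $\partial\Omega$ by finitely many coordinate cylinders $U_i$, in which $\Omega=\{\rho_i<0\}$ and $\rho_i(x)=\varphi_i(\pi_ix)-x\cdot e_i$. Here $e_i$ is the unit vector along the axis and $\pi_i$ is the projection onto $e_i^\perp$. Choose nonnegative $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i=1$ near $\partial\Omega$, and set $\rho=\sum\chi_i\rho_i\in C^1(\rn)$. On $\partial\Omega$ we have $\nabla\rho=(\sum\chi_i|\nabla\rho_i|)\,\nu$, and $\nu\cdot e_i=-1/|\nabla\rho_i|$ in $U_i$. So in a small compact neighborhood $U$ of $\partial\Omega$:
\begin{itemize}
\item $\rho<0$ in $\Omega$ and $\rho>0$ outside $\overline\Omega$;
\item $|\nabla\rho|\ge\frac12$, and $\nabla\rho\cdot e_i\le-c$ in a neighborhood of $\supp\chi_i$.
\end{itemize}
Define $\rho^m$ like $\rho$, with $\varphi_i*\eta_m-\e_m$ in place of $\varphi_i$. Here $\eta_m$ are mollifiers, and $\e_m\to0$ is chosen so that $\rho^m\le\rho$. Then $\rho^m\to\rho$ in $C^1(U)$. For large $m$, the set $\Omega\cup\{x\in U:\rho^m<0\}$ is open and has the smooth boundary $\Sigma_m=\{x\in U:\rho^m=0\}$, which lies within distance $o(1)$ of $\partial\Omega$. Let $\Omega_m$ be its component containing $\Omega$. Let $Z$ be a smooth field uniformly close to $2\nabla\rho/|\nabla\rho|$ in $U$.

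It remains to prove \eqref{omega}. On $\partial\Omega_m$,
\[
K\le C|\nabla^2\rho^m|\le C+C\sum_i\chi_i\,\big(|\nabla^2\varphi_i|*\eta_m\big)\circ\pi_i .
\]
For large $m$, the map $\pi_i$ is injective on $\Sigma_m\cap\supp\chi_i$. Indeed, two points of this set with the same projection are close to the same point of $\partial\Omega$, near which $\rho^m$ is strictly decreasing in the direction $e_i$. The Jacobian $|\nu\cdot e_i|$ of this map lies in $[c,1]$. Moreover, the integral of $|\nabla^2\varphi_i|*\eta_m$ over a set is an average of integrals of $|\nabla^2\varphi_i|$ over translates of that set. Hence $K^{**}\le C+C\sum_i|\nabla^2\varphi_i|^{**}$. Now \eqref{omega} follows from \eqref{curv} and the change of variable $\sigma=s^{1/n'}$.
\end{proof}

\subsection{Second derivatives in the uniformly elliptic case}
The next fact is classical, see \cite[Chapter 4]{LU}. We recall the argument to make clear that it covers both boundary conditions. Its constants depend on $m$, and will play no role.

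\begin{lemma}\label{H2}
Let $D$ be a smooth bounded domain and $F\in L^2(D)$. If $w\in W^{1,2}(D)$ is a weak solution to $-\dv\A_m(\nabla w)=F$, with $w=0$ or $\A_m(\nabla w)\cdot\nu=0$ on $\partial D$, then $w\in W^{2,2}(D)$.
\end{lemma}

\begin{proof}
After the boundary is flattened, the equation reads $-\dv a(y,\nabla w)=F$ in a half ball, with a condition of the same type on $\{y_n=0\}$. The field $a$ is Lipschitz and strongly monotone in $\xi$, and $|a(y,\xi)-a(y',\xi)|\le C|y-y'||\xi|$. Let $\eta$ be a cut-off function and $\delta_h$ a difference quotient in a direction $y_i$, $i<n$. The test function $\delta_{-h}(\eta^2\delta_hw)$ is admissible under either condition, and yields $\|\eta\nabla\delta_hw\|_{L^2}\le C(\|F\|_{L^2}+\|\nabla w\|_{L^2})$. So, in a smaller half ball, $\partial_iw\in W^{1,2}$ and $\partial_i\big(a(y,\nabla w)\big)\in L^2$ for $i<n$. By the equation, $a^n(y,\nabla w)\in W^{1,2}$. Since $a^n$ is strongly increasing in $\xi_n$, the difference quotients of $\partial_nw$ are controlled by those of $a^n(y,\nabla w),\partial_1w,\dots,\partial_{n-1}w$ and by $|\nabla w|$. Thus $\partial_nw\in W^{1,2}$. In the interior, the test function is admissible for every direction.
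\end{proof}

\section{Problems with Orlicz growth}\label{S3}

Theorems \ref{T1} and \ref{T2} will be derived from a bound for the equation
\begin{equation}\label{orlicz}
-\dv\A(\nabla v)=F\qquad\text{in $\Omega$,}
\end{equation}
with $v=0$ or $\A(\nabla v)\cdot\nu=0$ on $\partial\Omega$. Only $b(t)=t^{p-1}$ is needed for them. The general case has the same proof, and recovers \cite[Theorems 3.2 and 3.3]{AC}.

Weak solutions and test functions are taken in the Orlicz--Sobolev space $W_0^{1,B}(\Omega)$ or $W^{1,B}(\Omega)$, respectively. In the Neumann case, necessarily $\int_\Omega F\,dx=0$. Since $B$ is doubling and $\Omega$ is Lipschitz, $C_c^\infty(\Omega)$ is dense in the first space, and the restrictions of functions in $C^\infty_c(\rn)$ are dense in the second \cite{DT}. By convexity, a weak solution minimizes
\[
J(w)=\int_\Omega B(H(\nabla w))\,dx-\int_\Omega Fw\,dx .
\]
By strict convexity of $B\circ H$, any two minimizers have the same gradient.

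\begin{theorem}[Orlicz growth]\label{T3}
Let $\Omega$ be as in Theorem \ref{T1} or \ref{T2}. Assume \eqref{ell}, \eqref{b} and $F\in X_n(\Omega)$. Then every weak solution $v$ to the Dirichlet or Neumann problem for \eqref{orlicz} satisfies
\[
\|\nabla v\|_{L^\infty(\Omega)}\le C\,b^{-1}\big(\|F\|_{X_n(\Omega)}\big).
\]
\end{theorem}

\section{Inequalities for vector fields}\label{S4}

From now on, $D$ is one of the domains $\Omega_m$. We write $\nabla V=(\partial_jV^i)_{i,j}$ and $N=\nabla_\xi H(\nu)$. Let $\V$ be the space of fields $V\in W^{1,2}(D;\rn)$ whose trace is
\[
\text{parallel to $N$ (Dirichlet case),}\qquad\text{or}\qquad\text{orthogonal to $\nu$ (Neumann case).}
\]
If $w$ is as in Lemma \ref{H2}, then $\A_m(\nabla w)\in\V$. In the Neumann case this is the boundary condition. In the Dirichlet case, the trace of $\nabla w$ is parallel to $\nu$, and $\nabla_\xi H(s\nu)=\pm N$ for $s\ne0$.

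\begin{lemma}\label{reilly}
Let $V,W\in\V$, and assume that on $\partial D$ the field $W$ is a pointwise nonnegative multiple of $V$. Then
\begin{equation}\label{R}
\int_D\tr(\nabla V\,\nabla W)\,dx\le\int_D\dv V\,\dv W\,dx+C\int_{\partial D}K\,|V|\,|W|\,d\Hn .
\end{equation}
\end{lemma}

\begin{proof}
For smooth fields, $\dv V\dv W-\tr(\nabla V\nabla W)=\dv(W\dv V-\nabla V\,W)$. Therefore
\begin{equation}\label{Q}
\int_D\big(\dv V\dv W-\tr(\nabla V\nabla W)\big)\,dx=\int_{\partial D}Q\,d\Hn,
\end{equation}
where $Q=(W\dv V-\nabla V\,W)\cdot\nu$. By approximation, this holds for $V,W\in C^1(\overline D)$.

Suppose that these fields satisfy the constraint defining $\V$ in a whole neighborhood of $\partial D$. In the Neumann case, differentiation of $V\cdot\nu=0$ in the direction $W$ gives
\begin{equation}\label{QN}
Q=\nabla\nu\,V\cdot W .
\end{equation}
In the Dirichlet case, write $V=\alpha N$ and $W=\beta N$. The terms containing $\nabla\alpha$ cancel, and $Q=\alpha\beta\,(N\dv N-\nabla N\,N)\cdot\nu$. Now $\nabla N=\nabla^2_\xi H(\nu)\nabla\nu$, $\nabla^2_\xi H(\nu)\nu=0$ and $N\cdot\nu=H(\nu)$. Hence
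\begin{equation}\label{QD}
Q=\frac{(V\cdot\nu)(W\cdot\nu)}{H(\nu)}\,\tr\big(\nabla^2_\xi H(\nu)\,\nabla\nu\big).
\end{equation}

Such fields are dense in $\V$. To see this, take a matrix field $P\in C^1(\overline D)$ which, near $\partial D$, equals the projection $\mathrm{Id}-\nu\otimes\nu$ in the Neumann case and $N\otimes\nu/H(\nu)$ in the Dirichlet case. If $V\in\V$, then $V-PV\in W^{1,2}_0(D)$. So $V$ is a limit in $W^{1,2}(D)$ of fields $PV_j+V_j'$, with $V_j\in C^\infty(\overline D)$ and $V_j'\in C_c^\infty(D)$.

The expressions \eqref{QN} and \eqref{QD} contain no derivatives of $V$ or $W$. With these expressions, \eqref{Q} thus extends to all $V,W\in\V$. Since $\nabla\nu\ge-K\,\mathrm{Id}$ and $0\le\nabla_\xi^2H(\nu)\le C\,\mathrm{Id}$, our assumption on $W$ gives $Q\ge-CK|V||W|$ in both cases.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{cacc}
Let $w\in W^{2,2}(D)$ be such that $V=\A_m(\nabla w)\in\V$, and set $z=b_m(H(\nabla w))$. Given $t>0$, put $\phi=(1-t/z)_+$ and $W=\phi V$. Then, for every $F\in L^2(D)$,
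\begin{equation}\label{C}
\begin{split}
c\int_{\{z>t\}}\big(\phi|\nabla V|^2+|\nabla z|^2\big)\,dx\le{}&\int_{\{z>t\}}F^2\,dx+\int_{\partial D}K\,z\,(z-t)_+\,d\Hn\\
&+\Big|\int_D(\dv V+F)\,\dv W\,dx\Big| .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Both $z$ and $W=(z-t)_+\nabla_\xi H(\nabla w)$ are Lipschitz functions of $\nabla w$. Hence $z\in W^{1,2}(D)$ and $W\in\V$. Also, $\nabla W=0$ a.e. in $\{z\le t\}$.

In $\{z>t\}$ we have $V=z\,\nabla_\xi H$, where $H$ and its derivatives are evaluated at $\nabla w$. With the symmetric matrix $S=b_m'(H)\nabla^2w$, the chain rule gives
\[
\nabla z=S\,\nabla_\xi H,\qquad\nabla V=\mathbb AS,\qquad\nabla W=\phi\,\nabla V+(1-\phi)\,\nabla_\xi H\otimes\nabla z .
\]
The two corners of $b_m$ are harmless, because the gradient of $H(\nabla w)$ vanishes a.e. on each of its level sets. By \eqref{matrix},
\[
\tr(\mathbb AS\mathbb AS)=|\mathbb A^{1/2}S\mathbb A^{1/2}|^2\ge c|S|^2\ge c\big(|\nabla V|^2+|\nabla z|^2\big).
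\]
Consequently, a.e. in $\{z>t\}$,
\[
\tr(\nabla V\nabla W)=\phi\tr(\mathbb AS\mathbb AS)+(1-\phi)\,\mathbb A\nabla z\cdot\nabla z\ge c\big(\phi|\nabla V|^2+|\nabla z|^2\big).
\]
Moreover, $|\dv W|^2\le C(\phi|\nabla V|^2+|\nabla z|^2)$ there, and $|V||W|\le Cz(z-t)_+$ on $\partial D$. In \eqref{R}, write $\dv V=(\dv V+F)-F$, and absorb the term $F\dv W$ by Young's inequality.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

The passage from \eqref{C} to a pointwise bound does not involve the equation.

\begin{lemma}\label{DG}
Let $0\le z\in W^{1,2}(D)$ and $0\ne F\in X_n(\Omega)$. Let $\tau>0$ and $r\in(0,r_*]$ be such that $|\{z>\tau\}|\le r$, and assume that
\begin{equation}\label{DGin}
\int_{\{z>t\}}|\nabla z|^2\,dx\le C\int_{\{z>t\}}F^2\,dx+C\int_{\partial D}K\,z\,(z-t)_+\,d\Hn\qquad\text{for $t\ge\tau$.}
\end{equation}
Then $M=\|z\|_{L^\infty(D)}$ is finite, and
\begin{equation}\label{DGout}
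M\le\tau+C[F]+C\omega(r)M .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $M>\tau$. For $k\ge0$, set
\begin{gather*}
r_k=2^{-k}r,\qquad\sigma_k=r_k^{1/n'},\qquad t_k=\max\{\tau,z^*(r_k)\},\qquad\zeta_k=\min\{(z-t_k)_+,\,t_{k+1}-t_k\},\\
E_k=\|\nabla\zeta_k\|_{L^2(D)},\qquad F_k=(F^2)^{**}(r_k)^{1/2},\qquad K_k=K^{**}(\sigma_k).
\end{gather*}
Then $t_0=\tau$ and $t_k\nearrow M$. Comparison of sums with the integrals in \eqref{norm} and \eqref{omega} gives
\begin{equation}\label{sums}
\sum_kr_k^{1/n}F_k\le C[F],\qquad\sum_kr_k^{1/n}K_k\le C\omega(r).
\end{equation}

\smallskip\noindent\emph{Step 1. The dyadic inequalities.}
We have $|\{z>t_k\}|\le r_k$. If $t_{k+1}>t_k$, then also $|\{z\ge t_{k+1}\}|\ge r_k/2$. So \eqref{sob} and the Cauchy--Schwarz inequality give
\begin{equation}\label{step}
\sigma_k\,(t_{k+1}-t_k)+\|\zeta_k\|_{L^1(\partial D)}\le C\,r_k^{1/2}E_k .
\end{equation}
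The set $\{K>K^*(\sigma_k)\}$ has measure at most $\sigma_k$. Splitting $\partial D$ into this set and its complement, we get
\[
\int_{\partial D}K\zeta_k\,d\Hn\le\sigma_kK_k\,(t_{k+1}-t_k)+K^*(\sigma_k)\|\zeta_k\|_{L^1(\partial D)}\le CK_k\,r_k^{1/2}E_k .
\]
Next, $z(z-t_k)_+\le(z^2-t_k^2)_+\le2\sum_{j\ge k}t_{j+1}\zeta_j$. Hence \eqref{DGin}, with $t=t_k$, implies
\[
\sum_{j\ge k}E_j^2\le Cr_kF_k^2+C\sum_{j\ge k}t_{j+1}K_j\,r_j^{1/2}E_j .
\]
The left-hand side is finite, so Young's inequality yields
\begin{equation}\label{tail}
\sum_{j\ge k}E_j^2\le Cr_kF_k^2+C\sum_{j\ge k}r_j\,t_{j+1}^2K_j^2\qquad\text{for $k\ge0$.}
\end{equation}

\smallskip\noindent\emph{Step 2. $M$ is finite.}
In this step, implied constants may depend on $z$ and on $\sup K$. Suppose that $t_k=O(r_k^{-\alpha})$ for some irrational $\alpha\in(0,\frac12)$. By the Sobolev embedding, this is true for $\alpha$ close to $\frac12$. Then \eqref{step} and \eqref{tail} give
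\[
t_{k+1}-t_k=O\big(r_k^{1/n}F_k+r_k^{1/n-\alpha}\big).
\]
By \eqref{sums}, the sequence $t_k$ is bounded if $\alpha<\frac1n$, and $t_k=O(r_k^{-(\alpha-1/n)})$ if $\alpha>\frac1n$. After finitely many repetitions, the first case occurs.

\smallskip\noindent\emph{Step 3. Summation.}
Put $q_j=F_j+MK_j>0$. By \eqref{tail},
\[
\sum_{j\ge k}E_j^2\le C\sum_{j\ge k}r_jq_j^2\qquad\text{for $k\ge0$.}
\]
The weights $\theta_j=1/(\sigma_jq_j)$ are non-decreasing in $j$, because $\frac1{n'}\ge\frac12$ and
\[
\sigma_jq_j=r_j^{\frac1{n'}-\frac12}\Big(\int_0^{r_j}(F^*)^2\Big)^{1/2}+M\int_0^{\sigma_j}K^* .
\]
Multiply the $k$-th inequality by $\theta_k-\theta_{k-1}$, where $\theta_{-1}=0$, and add. This gives
\[
\sum_j\theta_jE_j^2\le C\sum_j\theta_jr_jq_j^2=C\sum_jr_j^{1/n}q_j .
\]
On the other hand, by \eqref{step},
\[
t_{j+1}-t_j\le C\,\frac{r_j^{1/2}E_j}{\sigma_j}\le C\Big(\theta_jE_j^2+\frac{r_j}{\theta_j\sigma_j^2}\Big)=C\big(\theta_jE_j^2+r_j^{1/n}q_j\big).
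\]
Thus $M-\tau\le C\sum_jr_j^{1/n}q_j$, and \eqref{DGout} follows from \eqref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $F=0$, then $v$ is constant. Assume that $F\ne0$.

\smallskip\noindent\emph{Step 1. Approximating problems.}
Let $D=\Omega_m$, and let $v_m$ minimize
\[
J_m(w)=\int_DB_m(H(\nabla w))\,dx-\int_\Omega Fw\,dx
\]
over $W_0^{1,2}(D)$ in the Dirichlet case, and over $W^{1,2}(D)$ in the Neumann case. In the latter, we normalize by $\int_\Omega v_m\,dx=\int_\Omega v\,dx$. The minimizer exists and is unique, since $B_m$ has quadratic growth and $B_m\circ H$ is strictly convex. It solves $-\dv\A_m(\nabla v_m)=F$ in $D$, with the corresponding boundary condition. By Lemmas \ref{H2} and \ref{cacc}, the function $z=b_m(H(\nabla v_m))$ satisfies \eqref{DGin} for every $t>0$.

\smallskip\noindent\emph{Step 2. A uniform bound.}
Test the equation with $v_m$. The Sobolev inequality in $\rn$ (Dirichlet), or the Sobolev--Poincar\'e inequality in the fixed domain $\Omega$ (Neumann), gives
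\[
\int_Dz\,H(\nabla v_m)\,dx=\int_\Omega Fv_m\,dx\le\frac T2\int_DH(\nabla v_m)\,dx,\qquad\text{where $T=C[F]$.}
\]
For convex $\Omega$, the Sobolev--Poincar\'e constant is controlled by $n$, $|\Omega|$ and $d_\Omega$, as the radial map onto a ball shows. Let $\ell=b_m^{-1}(T)$. At each point, either $z\ge T$ or $H(\nabla v_m)\le\ell$. So $TH(\nabla v_m)\le zH(\nabla v_m)+T\ell$, and therefore $\int_DzH(\nabla v_m)\,dx\le T\ell\,|D|$. By Chebyshev's inequality,
\[
|\{z>\tau\}|\le2|\Omega|\,T/\tau\qquad\text{for $\tau\ge T$.}
\]
Fix $r\in(0,r_*]$ so that $C\omega(r)\le\frac12$ in \eqref{DGout}; if $\Omega$ is convex, take $r=r_*$. Lemma \ref{DG}, with $\tau=2|\Omega|T/r$, yields
\begin{equation}\label{unif}
b_m(H(\nabla v_m))\le C[F]\qquad\text{a.e. in $\Omega_m$.}
\end{equation}

\smallskip\noindent\emph{Step 3. Passage to the limit.}
For large $m$, \eqref{unif} says that $H(\nabla v_m)\le b^{-1}(C[F])$. Along a subsequence, $v_m$ converges uniformly in $\Omega$ and weakly$^*$ in $W^{1,\infty}(\Omega)$ to a function $\bar v$ obeying the same bound. In the Dirichlet case, the zero extensions of $v_m$ are equi-Lipschitz in $\rn$ and $|\Omega_m\setminus\Omega|\to0$, so $\bar v=0$ on $\partial\Omega$.

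Let $\varphi\in C_c^\infty(\Omega)$ in the Dirichlet case, and $\varphi\in C^\infty_c(\rn)$ in the Neumann case. Since $B_m\ge0$ and $B_m\to B$ locally uniformly, weak lower semicontinuity gives
\[
J(\bar v)\le\liminf_mJ_m(v_m)\le\lim_mJ_m(\varphi)=J(\varphi).
\]
By density, $\bar v$ minimizes $J$, and hence $\bar v=v$. Finally, \eqref{b} gives $b^{-1}(Ct)\le C^{1/i_b}b^{-1}(t)$ for $C\ge1$.
\end{proof}

\section{Natural growth: proof of Theorems \ref{T1} and \ref{T2}}\label{S6}

Here $b(t)=t^{p-1}$. Set $h=g(x,u,\nabla u)-\kappa H(\nabla u)^p$, so that $|h|\le f$ by \eqref{g}.

\subsection{Lipschitz continuity}
If $\kappa=0$, then \eqref{weak} extends by truncation to unbounded test functions. Theorem \ref{T3}, with $F=h$, completes the proof, whether or not $u$ is known to be bounded.

Let $\kappa\ne0$, and put $\gamma=\kappa/(p-1)$ and $v=(e^{\gamma u}-1)/\gamma$. Since $u$ is bounded, $v$ lies in the same Sobolev space as $u$, and $\A(\nabla v)=e^{\kappa u}\A(\nabla u)$. Use $e^{\kappa u}\varphi$ as a test function in \eqref{weak}. The terms containing $\kappa H(\nabla u)^p$ cancel, and we find that
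\begin{equation}\label{eqv}
-\dv\A(\nabla v)=e^{\kappa u}h
\end{equation}
in the weak sense, with the same boundary condition. Unbounded test functions are again reached by truncation. Since $\nabla u=e^{-\gamma u}\nabla v$, Theorem \ref{T3} gives
\begin{equation}\label{first}
\|\nabla u\|_{L^\infty(\Omega)}\le C\,e^{\frac{|\kappa|}{p-1}\osc u}\,[f]^{\frac1{p-1}} .
\end{equation}
This proves Theorems \ref{T1} and \ref{T2}, except for the value of $\vartheta$.

\subsection{The exponent}\label{S62}
We apply Lemmas \ref{cacc} and \ref{DG} once more, now to $u$ rather than $v$. The point is that, at levels close to the maximum of the gradient, the term $\kappa H(\nabla u)^p$ can be absorbed whatever the size of $\kappa$.

Let $T=e^{|\kappa|\|u\|_{L^\infty}}[f]$ in the Dirichlet case and $T=[f]$ in the Neumann case. We must show that $\|\nabla u\|_{L^\infty}^{p-1}\le CT$. By \eqref{first}, we may assume that
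\begin{equation}\label{large}
1<|\kappa|\osc u\le C|\kappa|\,\|\nabla u\|_{L^\infty(\Omega)} .
\end{equation}
In particular, $u$ is not constant and $f\ne0$. Below, $m$ is large.

\smallskip\noindent\emph{Step 1. Approximation of $u$.}
Let $v_m$ be the subsequence constructed in Section \ref{S5} for the equation \eqref{eqv}. Truncating $v_m$ to the smallest closed interval containing $0$ and $v_m(\Omega)$ does not increase $J_m$. By uniqueness, $v_m$ takes values in that interval throughout $D=\Omega_m$. Since $1+\gamma v_m\to e^{\gamma u}$ uniformly in $\Omega$, the functions $1+\gamma v_m$ are bounded and bounded away from zero in $\Omega_m$, uniformly in $m$. So
\[
u_m=\gamma^{-1}\log(1+\gamma v_m)
\]
belongs to $W^{2,2}(D)$, has a gradient bounded uniformly in $m$, and converges to $u$ uniformly in $\Omega$. Set
\[
V=\A_m(\nabla u_m),\qquad z=b_m(H(\nabla u_m)),\qquad M=\|z\|_{L^\infty(D)},\qquad Y=e^{-\kappa u_m}\A_m(\nabla v_m).
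\]
The field $V$ is a pointwise positive multiple of $\A_m(\nabla v_m)$, so $V\in\V$. By lower semicontinuity, $\|\nabla u\|^{p-1}_{L^\infty(\Omega)}\le CM$. It therefore suffices to prove that $M\le CT$.

The equation for $v_m$ gives
\begin{equation}\label{eqY}
-\dv Y=\kappa\,Y\cdot\nabla u_m+h_m\qquad\text{in $D$,}
\end{equation}
where $h_m=e^{\kappa(u-u_m)}h$ in $\Omega$ and $h_m=0$ elsewhere. Note that $|h_m|\le2f$ and $Y\cdot\nabla u_m\ge0$. Since $M$ stays away from zero as $m\to\infty$, both $H(\nabla u_m)$ and $H(\nabla v_m)$ lie in $[1/m,m]$ on the set $\{z>M/2\}$. Hence $Y=V$ and $Y\cdot\nabla u_m=z^{p'}$ on this set. With $G(s)=\kappa s^{p'}$, we obtain
\begin{equation}\label{eqV}
\dv V+h_m=-G(z)\qquad\text{a.e. in $\{z>M/2\}$.}
\end{equation}

\smallskip\noindent\emph{Step 2. The set $\{z>M/2\}$ is small.}
In the Neumann case, $Y\cdot\nu=0$ on $\partial D$. In the Dirichlet case, $\nabla u_m=\nabla v_m$ on $\partial D$, so \eqref{unif} gives $z+|Y|\le CT$ there. In both cases, integration of \eqref{eqY} over $D$ gives $|\kappa|\int_DY\cdot\nabla u_m\,dx\le CT$. By \eqref{large}, $M\le C|\kappa|M^{p'}$. Hence
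\[
M\,|\{z>M/2\}|\le CT .
\]
Let $r\in(0,r_*]$ be a constant, to be fixed below. If $M/T$ is bounded by a suitable constant depending on $r$, we are done. Otherwise,
\begin{equation}\label{small}
|\{z>M/2\}|\le r,\qquad\text{and, in the Dirichlet case,}\quad z\le M/2\ \text{ on $\partial D$.}
\end{equation}

\smallskip\noindent\emph{Step 3. Absorption.}
Let $\e\in(0,\frac12)$ and $t\ge(1-\e)M$. Let $\phi$ and $W$ be as in Lemma \ref{cacc}, with $w=u_m$. Then $0\le\phi\le\e$. Define
\[
\Gamma=\int_t^{\max\{z,t\}}G(s)\,\frac t{s^2}\,ds,\qquad\text{so that}\qquad\nabla\Gamma=G(z)\nabla\phi .
\]
By \eqref{small}, $\Gamma\,V\cdot\nu=0$ on $\partial D$ under either boundary condition. An integration by parts gives
\[
\int_DG(z)\dv W\,dx=\int_D\big(G(z)\phi-\Gamma\big)\dv V\,dx .
\]
In $\{z>t\}$, the function $\Gamma$ lies between $G(t)\phi$ and $G(z)\phi$, and $1-(t/z)^{p'}\le p'\phi$. Thus, by \eqref{eqV},
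\[
|G(z)\phi-\Gamma|\le p'\phi^2|G(z)|\le p'\e\,\phi\,\big(|\dv V|+2f\big).
\]
It follows that
\[
\Big|\int_D(\dv V+h_m)\dv W\,dx\Big|\le C\e\int_{\{z>t\}}\phi|\nabla V|^2\,dx+C\int_{\{z>t\}}f^2\,dx .
\]
Insert this in \eqref{C}, with $F=h_m$, and fix $\e=\e(n,p,\lambda,\Lambda)$ so small that the first term on the right is absorbed. We obtain \eqref{DGin}, with $F=f$, for all $t\ge(1-\e)M$. By \eqref{small}, Lemma \ref{DG} applies with $\tau=(1-\e)M$, and gives
\[
\e M\le C[f]+C\omega(r)M .
\]
Neither $\e$ nor $C$ depends on $r$. Fix $r$ so that $C\omega(r)\le\e/2$; if $\Omega$ is convex, take $r=r_*$. Then $M\le C[f]\le CT$, which completes the proof of \eqref{main}. \qed

\end{document}
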